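\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem*{TheoremA*}{Theorem~A}
\newtheorem*{TheoremB*}{Theorem~B}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Cc}{C_\mathrm{c}^\infty}
\newcommand{\ct}{\mathbin{\hat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cBorn}{{\mathrm{c}\mathcal{B}\mathrm{orn}}}
\newcommand{\GrpdMrt}{{\mathcal{G}\mathrm{rpd}\mathcal{M}\mathrm{rt}}}
\newcommand{\AlgMrt}{{\mathcal{A}\mathrm{lg}\mathcal{M}\mathrm{rt}}}
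\DeclareMathOperator{\supp}{supp}
\newcommand{\textdef}[1]{\textbf{#1}}

\begin{document}

\title[Groupoid convolution and split coequalizers]{Bornological groupoid convolution\\ and split coequalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aretz and Blohmann that bornological convolution is a symmetric monoidal 2-functor from Lie groupoids and right principal bibundles to the Morita 2-category of complete bornological algebras. An explicit formula exhibits the bimodule of a composite of bibundles as a split coequalizer of the two convolution actions. That the algebras are self-induced, that the bimodules are smooth, and that the functoriality constraint is invertible are three cases of this one fact. The proof needs no approximate units and no convergence estimates.
\end{abstract}

\maketitle
\tableofcontents

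\section{Introduction}

The test functions on a Lie groupoid $G$ form a convolution algebra $A(G)$, and those on a bibundle $P$ form a bimodule $M(P)$. If $A(G)$ is to depend only on the stack presented by $G$, the composition of bibundles has to correspond to the tensor product of bimodules. Aretz and Blohmann \cite{AB} proved that it does, provided the tensor product is completed bornologically. Their proof overcomes two difficulties:

1.~The algebras have no units, so it is not clear that they are objects of the Morita 2-category at all. One needs $A(G)\ct_{A(G)}M(P)\cong M(P)$, and likewise on the right. In \cite[Sections~6.2, 6.3]{AB} this is deduced from the existence of approximate units whose multiplication operators Mackey converge to the identity. Constructing them is the longest step of that proof.

2.~The natural map $M(P)\ct_{A(H)}M(Q)\to M(P\circ_H Q)$ has to be invertible. In \cite[Section~6.4]{AB} it is shown to be a strong epimorphism, and then to be injective by a diagram chase and an extension of functions from transverse submanifolds.

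The first problem is the special case of the second in which one bibundle is an identity. We solve the second by writing down a splitting, and so obtain a new proof of the full theorem.

\begin{TheoremA*}[Theorem~\ref{thm:main}; due to Aretz and Blohmann]
Convolution is a symmetric monoidal $2$-functor
\[
  \GrpdMrt\longrightarrow\AlgMrt(\cBorn)
\]
from Lie groupoids and right principal bibundles to self-induced complete bornological algebras and smooth bimodules. Hence it preserves Morita equivalence.
\end{TheoremA*}

Apart from Fubini's theorem and formal arguments, everything rests on the following statement. In it, $d_0$ and $d_1$ are the actions of $A(H)$ on the left and on the right factor, and $T$ is integration over the $H$-orbits.

\begin{TheoremB*}[Theorem~\ref{thm:split}]
For composable right principal bibundles $P$ and $Q$, the diagram
\[
  M(P)\ct A(H)\ct M(Q)
  \overset{d_0}{\underset{d_1}{\rightrightarrows}}
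  M(P)\ct M(Q)\xrightarrow{~T~}M(P\circ_H Q)
\]
is a split coequalizer. That is, $Td_0=Td_1$, and there are bounded linear maps $\sigma$ and $S$ with $T\sigma=\id$, $d_1S=\id$, and $d_0S=\sigma T$.
\end{TheoremB*}

The idea can be seen when $H$ is a Lie group. Choose a function $c$ on $P$ that has integral $1$ over every orbit, and put
\[
  (\sigma u)(p,q)=c(p)\,u[p,q]\,,\qquad (Sf)(p,h,q)=c(ph)\,f(p,hq)\,.
\]
The three identities follow by substitution. For a groupoid, $ph$ and $hq$ are not always defined. We extend $c(ph)$ to a weight $w(p,h)$ that still has integral $1$, and we move $q$ into the fiber on which $h$ acts. The same substitution then works.

\subsection{Content}

Section~\ref{sec:test} contains two elementary lemmas on submersions, which provide the weight and the means of moving $q$. Section~\ref{sec:morita} recalls the two Morita 2-categories. In Section~\ref{sec:conv} we define $T$ and obtain from it the products, the actions, and the functoriality constraint. Theorems~A and~B are proved in Section~\ref{sec:functor}, and Section~\ref{sec:examples} comments on the splitting. The appendix fixes the monoidal structures.

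\subsection{Related work}

Theorem~A is \cite[Theorem~A and Theorem~6.1.1]{AB}. That paper also proves the existence of strong approximate units and the projectivity of certain convolution modules. We neither use nor reprove those results. Functoriality for \'etale groupoids goes back to Mr\v{c}un \cite{Mrcun}, and a 2-functor for ample groupoids is constructed in \cite{MRY}. Bornological Morita equivalences of convolution algebras were obtained by Block and Daenzer \cite{BD} and, for proper \'etale groupoids, in \cite[Appendix~A]{PPTT}. The framework of self-induced algebras and smooth modules is taken from Meyer \cite{Meyer11}.

Both of our tools are known. Cutoff functions are standard for proper actions; see for instance \cite{Tu}. Crainic and Moerdijk extend test functions by means of the local normal form of a submersion in their proof that $A(G)$ is H-unital \cite[Proposition~2]{CM}. The closest precursors of our formula are in \cite{AB}. Section~6.4 there uses two auxiliary functions of fiber integral $1$ in the injectivity argument. Section~6.6 combines a cutoff with local retractions to split the action on $M(P)$ when the right bundle map of $P$ is also a submersion. What we add is the single weight $w$ and the identity $d_0S=\sigma T$, which replace both steps described above.

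\subsubsection*{Prerequisites, notation}

Manifolds are Hausdorff and second countable. Functions take values in $\bbK=\bbR$ or $\mathbb{C}$. All 2-categories and 2-functors are weak. Besides the definitions of the two 2-categories, we quote two standard facts about the bornological tensor product (Section~\ref{sec:born}) and two general coherence theorems for monoidal 2-categories (Remark~\ref{rmk:haar} and Theorem~\ref{thm:HS}).

\section{Test functions and submersions}
\label{sec:test}

\subsection{The bornology}
\label{sec:born}

A subset of $\Cc(X)$ is bounded if its elements are supported in a common compact set and each of their derivatives is uniformly bounded. This makes $\Cc(X)$ an object of the category $\cBorn$ of complete convex bornological vector spaces and bounded linear maps. We use the following facts from \cite[Chapter~1, in particular Example~1.95]{Meyer07}.
\begin{itemize}
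\item[(F1)] $\cBorn$ is cocomplete and closed symmetric monoidal. Its tensor product $\ct$ classifies bounded bilinear maps to complete spaces.
\item[(F2)] The formula $(f\otimes g)(x,y)=f(x)g(y)$ defines an isomorphism
\[
  \kappa:\Cc(X)\ct\Cc(Y)\longrightarrow\Cc(X\times Y)\,.
\]
\end{itemize}
We identify the two sides of $\kappa$. A morphism out of $\Cc(X\times Y)$ is thus determined by its values on the products $f\otimes g$. By the chain rule, restriction to a closed embedded submanifold is bounded, and so is the pushforward $\phi_*f=f\circ\phi^{-1}$ by a diffeomorphism.

\subsection{Cutoff functions}

A \textdef{measured submersion} is a surjective submersion $\pi:X\to Y$ with a smooth positive density along its fibers. Differentiation under the integral sign shows that fiber integration $\pi_*:\Cc(X)\to\Cc(Y)$ is bounded. The base change of $\pi$ along a smooth map $Z\to Y$ is again a measured submersion.

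\begin{Definition}
A \textdef{cutoff} for $\pi$ is a function $c\in C^\infty(X)$ such that $\pi|_{\supp c}$ is proper and $\pi_*c=1$.
\end{Definition}

\begin{Lemma}
\label{lem:cutoff}
Let $\pi:X\to Y$ be a measured submersion.
\begin{itemize}
\item[(i)] A cutoff for $\pi$ pulls back to a cutoff for every base change of $\pi$.
\item[(ii)] If $c$ is a cutoff, then $u\mapsto c\,\pi^*u$ is a bounded linear section of $\pi_*$.
\item[(iii)] Let $Z\subset Y$ be a closed embedded submanifold. Every cutoff $c'$ for $\pi^{-1}(Z)\to Z$ extends to a cutoff for $\pi$. Taking $Z=\emptyset$ shows that cutoffs exist.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Properness and fiber integrals are preserved by base change.

(ii) If $u$ is supported in a compact set $C$, then $c\,\pi^*u$ is supported in the compact set $\supp c\cap\pi^{-1}(C)$. The chain and product rules bound its derivatives. Moreover, $\pi_*(c\,\pi^*u)=(\pi_*c)\,u=u$.

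(iii) For every $y\in Y$ there are an open neighborhood $U$ and a function $b\in\Cc(X)$ such that $\pi_*b$ has no zeros on $U$ and $b=c'$ over $U\cap Z$. If $y\notin Z$, take a bump function at a point over $y$. If $y\in Z$, choose $\theta\in\Cc(Z)$ equal to $1$ near $y$, and let $b$ be a compactly supported extension of $c'\,\pi^*\theta$. In either case a small enough $U$ will do.

Let $(\theta_j)$ be a locally finite partition of unity on $Y$ with $\supp\theta_j\subset U_j$ for such pairs $(U_j,b_j)$, and put
\[
  c=\sum_j\pi^*\Bigl(\frac{\theta_j}{\pi_*b_j}\Bigr)\,b_j\,.
\]
Only finitely many terms contribute over a compact set, so $\pi|_{\supp c}$ is proper. We have $\pi_*c=\sum_j\theta_j=1$. Over $U_j\cap Z$ we have $b_j=c'$ and $\pi_*b_j=1$, so $c=c'$ over $Z$.
\end{proof}

\subsection{Extension from a fiber product}

Let $l:Q\to X$ be a submersion. Choose a locally finite cover of $Q$ by precompact open sets $U_i\cong V_i\times F_i$, where $V_i\subset X$ is open and $l$ is the first projection. Let
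\[
  \zeta_i:V_i\times U_i\longrightarrow U_i\,,\qquad \zeta_i\bigl(x,(x',z)\bigr)=(x,z)\,,
\]
which moves a point into the fiber over $x$. Choose a partition of unity $\rho_i\in\Cc(U_i)$ and functions $\beta_i\in\Cc(V_i)$ with $\beta_i=1$ on $l(\supp\rho_i)$. Put $\chi_i(x,q)=\beta_i(x)\rho_i(q)$.

\begin{Lemma}
\label{lem:extension}
For every smooth map $\phi:Y\to X$, the formula
\[
  (E_\phi f)(y,q)=\sum_i\chi_i\bigl(\phi(y),q\bigr)\,f\bigl(y,\zeta_i(\phi(y),q)\bigr)
\]
defines a bounded linear section $E_\phi:\Cc(Y\times_XQ)\to\Cc(Y\times Q)$ of the restriction map. Each term is understood to be zero where $\zeta_i$ is undefined.
\end{Lemma}

\begin{proof}
Each term is smooth, because $\chi_i$ has compact support in the domain of $\zeta_i$. Let $f$ be supported in a product $C\times C'$ of compact sets. Then only the finitely many $i$ with $U_i\cap C'\neq\emptyset$ contribute, and the $i$-th term is supported in $C\times\supp\rho_i$. The chain and product rules now show that $E_\phi$ is bounded. If $\phi(y)=l(q)$, the $i$-th term is $\rho_i(q)f(y,q)$, so the sum is $f(y,q)$.
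\end{proof}

\section{The two Morita 2-categories}
\label{sec:morita}

\subsection{Bornological algebras}

Algebras and modules are taken in $\cBorn$, and algebras need not have units. For a right $B$-module $M$ and a left $B$-module $N$, let
\[
  d_0(m\otimes b\otimes n)=mb\otimes n\,,\qquad d_1(m\otimes b\otimes n)=m\otimes bn\,.
\]
A morphism $\Phi$ out of $M\ct N$ is \textdef{balanced} if $\Phi d_0=\Phi d_1$. The coequalizer of $d_0$ and $d_1$ is denoted by $M\ct_BN$.

An $A$-$B$-bimodule $M$ is \textdef{smooth} if the actions induce isomorphisms $A\ct_AM\to M$ and $M\ct_BB\to M$. An algebra is \textdef{self-induced} if it is a smooth bimodule over itself \cite{Meyer11}. Self-induced algebras, smooth bimodules, and bounded bimodule maps form the 2-category $\AlgMrt(\cBorn)$. Its associator comes from that of $\ct$, and its unitors are the two isomorphisms above.

\subsection{Lie groupoids}

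A product $gh$ of arrows is defined when $s(g)=t(h)$. A \textdef{$G$-$H$-bibundle} is a manifold $P$ with a left $G$-action along $l:P\to G_0$ and a commuting right $H$-action along $r:P\to H_0$. It is \textdef{right principal} if $l$ is a surjective submersion and
\begin{equation}
\label{eq:principal}
  P\times_{H_0}H_1\longrightarrow P\times_{G_0}P\,,\qquad(p,h)\longmapsto(p,ph)
\end{equation}
is a diffeomorphism. The map $r$ need not be a submersion. From now on all bibundles are right principal.

The composite $P\circ_HQ$ of $P$ with an $H$-$K$-bibundle $Q$ is the quotient of $P\times_{H_0}Q$ by $(p,q)\sim(ph^{-1},hq)$. It is a $G$-$K$-bibundle, and the quotient map $\pi$ is a surjective submersion. Lie groupoids, bibundles, and biequivariant diffeomorphisms form the 2-category $\GrpdMrt$ \cite[Propositions~2.11, 2.12]{Blohmann}. The identity bibundle of $G$ is $G_1$, which we also denote by $G$. The associator is $[[p,q],z]\mapsto[p,[q,z]]$, and the unitors are $[g,p]\mapsto gp$ and $[p,h]\mapsto ph$.

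We will use that
\begin{equation}
\label{eq:basechange}
  P\times_{H_0}Q\longrightarrow P\times_{G_0}(P\circ_HQ)\,,\qquad(p,q)\longmapsto(p,[p,q])
\end{equation}
is a diffeomorphism. Its inverse $(p,[ph,q])\mapsto(p,hq)$ is well defined and smooth by~\eqref{eq:principal} and because $\pi$ is a surjective submersion.

A \textdef{Haar system} on $H$ is a smooth family of positive densities $\lambda_x$ on the fibers $s^{-1}(x)$ that is invariant under right translation. Every Lie groupoid has one. An integral against $\mathrm{d}\lambda_x(h)$ always runs over $h\in s^{-1}(x)$.

\begin{Remark}
\label{rmk:haar}
As in \cite[Remark~6.1.4]{AB}, we let each object of $\GrpdMrt$ carry a Haar system, which places no condition on the morphisms. A product carries the product system, and the terminal groupoid carries the unit mass. Forgetting the Haar systems is a strict symmetric monoidal 2-functor that is surjective on objects and the identity on morphism categories. A symmetric monoidal 2-functor that is an equivalence of the underlying 2-categories has a symmetric monoidal inverse \cite[Theorem~2.25]{SP}. So the convention does not affect Theorem~A.
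\end{Remark}

\section{Convolution of groupoids and bibundles}
\label{sec:conv}

\subsection{Integration over orbits}

Let $P$ be a $G$-$H$-bibundle. By~\eqref{eq:principal}, the map $h\mapsto ph^{-1}$ identifies $s^{-1}(r(p))$ with the $l$-fiber through $p$. The density transported to this fiber does not depend on $p$, by invariance of the Haar system. Letting $p$ run through a local section of $l$ shows that it is smooth. Thus $l$ is a measured submersion, with
\[
  (l_*f)\bigl(l(p)\bigr)=\int f(ph^{-1})\di\lambda_{r(p)}(h)\,.
\]
For the identity bibundle, this makes $t:H_1\to H_0$ a measured submersion. By~\eqref{eq:basechange}, the quotient map $\pi$ is a base change of $l$, so it is measured as well.

Put $M(P)=\Cc(P)$. Restriction to $P\times_{H_0}Q$ followed by $\pi_*$ is a bounded linear map
\begin{equation}
\label{eq:T}
\begin{gathered}
  T=T_{P,Q}:M(P)\ct M(Q)\longrightarrow M(P\circ_HQ)\,,\\
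  (Tf)[p,q]=\int f(ph^{-1},hq)\di\lambda_{r(p)}(h)\,.
\end{gathered}
\end{equation}
We write $m*n=T(m\otimes n)$.

\begin{Lemma}
\label{lem:T}
The operation $*$ has the following properties.
\begin{itemize}
\item[(i)] It is natural for biequivariant diffeomorphisms, and more generally for diffeomorphisms that are equivariant along isomorphisms of groupoids with Haar systems.
\item[(ii)] $(m*n)*o=m*(n*o)$ under the associator of $(P,Q,R)$.
\item[(iii)] $(m\otimes m')*(n\otimes n')=(m*n)\otimes(m'*n')$ under the canonical isomorphism
\[
  (P\times P')\circ_{H\times H'}(Q\times Q')\cong(P\circ_HQ)\times(P'\circ_{H'}Q')\,.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) is a change of variables in~\eqref{eq:T}. The other two are Fubini's theorem. In (ii), both sides take the value
\[
  \iint m(ph^{-1})\,n(hqk^{-1})\,o(kz)\di\lambda_{r(p)}(h)\di\lambda_{r(q)}(k)
\]
at the class of $(p,q,z)$. In (iii), a product of functions is integrated against a product of measures.
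\end{proof}

\subsection{Algebras, bimodules, and the functoriality constraint}
\label{sec:structure}

Put $A(G)=\Cc(G_1)$. Under the unitors, $T_{G,G}$, $T_{G,P}$, and $T_{P,H}$ become the usual convolution product and actions:
\begin{align*}
  (a*a')(g)&=\int a(gh^{-1})\,a'(h)\di\lambda_{s(g)}(h)\,,\\
  (a*m)(p)&=\int a(g^{-1})\,m(gp)\di\lambda_{l(p)}(g)\,,\\
  (m*b)(p)&=\int m(ph^{-1})\,b(h)\di\lambda_{r(p)}(h)\,.
\end{align*}

\begin{Proposition}
\label{prop:structure}
$A(G)$ is an algebra and $M(P)$ is an $A(G)$-$A(H)$-bimodule. A biequivariant diffeomorphism $\phi$ induces an isomorphism $\phi_*$ of bimodules. The map $T_{P,Q}$ is balanced and induces a morphism of bimodules
\[
  \tau_{P,Q}:M(P)\ct_{A(H)}M(Q)\longrightarrow M(P\circ_HQ)
\]
that is natural in $P$ and $Q$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:T}~(i) and the compatibility of the unitors with the associator, we may cancel identity bibundles in Lemma~\ref{lem:T}~(ii). The triple $(G,G,G)$ then gives the associativity of $A(G)$. The triples $(G,G,P)$, $(G,P,H)$, and $(P,H,H)$ give the bimodule axioms. The triples $(G,P,Q)$, $(P,H,Q)$, and $(P,Q,K)$ say that $T_{P,Q}$ is left linear, balanced, and right linear. The claims about $\phi_*$ and naturality are Lemma~\ref{lem:T}~(i).
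\end{proof}

\section{Functoriality of convolution}
\label{sec:functor}

\subsection{The main theorem}

\begin{Theorem}
\label{thm:main}
The algebras $A(G)$ are self-induced, the bimodules $M(P)$ are smooth, and the maps $\tau_{P,Q}$ are isomorphisms. With $\tau$ as functoriality constraint, $G\mapsto A(G)$, $P\mapsto M(P)$, and $\phi\mapsto\phi_*$ form a symmetric monoidal $2$-functor $\GrpdMrt\to\AlgMrt(\cBorn)$.
\end{Theorem}

Since 2-functors preserve equivalences, this has the following consequence.

\begin{Corollary}
A Morita equivalence of Lie groupoids induces a Morita equivalence of their convolution algebras.
\end{Corollary}

We deduce Theorem~\ref{thm:main} from the next result.

\begin{Theorem}
\label{thm:split}
Let $P$ be a $G$-$H$-bibundle and $Q$ an $H$-$K$-bibundle. There are bounded linear maps
\[
  \Cc(P\circ_HQ)\xrightarrow{~\sigma~}\Cc(P\times Q)\xrightarrow{~S~}\Cc(P\times H_1\times Q)
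\]
such that $T\sigma=\id$, $d_1S=\id$, and $d_0S=\sigma T$.
\end{Theorem}

\subsection{Proof of the splitting}

For $F\in\Cc(P\times H_1\times Q)$ we have
\begin{align*}
  (d_0F)(p,q)&=\int F(ph^{-1},h,q)\di\lambda_{r(p)}(h)\,,\\
  (d_1F)(p,q)&=\int F(p,h^{-1},hq)\di\lambda_{l(q)}(h)\,,
\end{align*}
since for fixed $(p,q)$ both sides are bounded in $F$ and agree on products.

In the first step, we choose the weight. Let $c$ be a cutoff for $l:P\to G_0$. By~\eqref{eq:principal} and Lemma~\ref{lem:cutoff}~(i), the function $(p,h)\mapsto c(ph)$ is a cutoff for the projection $P\times_{H_0}H_1\to P$. This projection is the part of the measured submersion
\[
  \id\times t:P\times H_1\longrightarrow P\times H_0
\]
that lies over the graph of $r$. By Lemma~\ref{lem:cutoff}~(iii), there is a cutoff $w$ for $\id\times t$ with
\begin{equation}
\label{eq:w}
  w(p,h)=c(ph)\qquad\text{whenever }r(p)=t(h)\,.
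\end{equation}

In the second step, we define $\sigma$ and $S$. Each of the maps $T$ and $d_1$ is a restriction to a fiber product followed by a fiber integration.
\begin{itemize}
\item For $T$, we integrate along $\pi:P\times_{H_0}Q\to P\circ_HQ$. This is a base change of $l:P\to G_0$, so it has the cutoff $c(p)$.
\item For $d_1$, we integrate along the map $P\times H_1\times_{H_0}Q\to P\times Q$ given by $(p,h,q)\mapsto(p,hq)$. This is the base change of $\id\times t$ along $\id\times l$, so it has the cutoff $w(p,h)$.
\end{itemize}
Lemma~\ref{lem:cutoff}~(ii) splits the integrations. Lemma~\ref{lem:extension} splits the restrictions, where we use the same $\chi_i$ and $\zeta_i$ for $l:Q\to H_0$ both times. We obtain bounded linear maps
\begin{align*}
  (\sigma u)(p,q)&=c(p)\sum_i\chi_i\bigl(r(p),q\bigr)\,u\bigl[p,\zeta_i(r(p),q)\bigr]\,,\\
  (Sf)(p,h,q)&=w(p,h)\sum_i\chi_i\bigl(s(h),q\bigr)\,f\bigl(p,h\,\zeta_i(s(h),q)\bigr)
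\end{align*}
with $T\sigma=\id$ and $d_1S=\id$.

In the last step, we compute $d_0S$. Fix $(p,q)$ and put $q_i=\zeta_i(r(p),q)$. In the integral for $d_0$ we have $s(h)=r(p)$, and $w(ph^{-1},h)=c(p)$ by~\eqref{eq:w}. Therefore
\begin{align*}
  (d_0Sf)(p,q)
  &=c(p)\sum_i\chi_i\bigl(r(p),q\bigr)\int f(ph^{-1},hq_i)\di\lambda_{r(p)}(h)\\
  &=c(p)\sum_i\chi_i\bigl(r(p),q\bigr)\,(Tf)[p,q_i]\\
  &=(\sigma Tf)(p,q)\,.
\end{align*}
This proves Theorem~\ref{thm:split}.\qed

\subsection{Proof of smoothness and functoriality}

The map $T$ is balanced by Proposition~\ref{prop:structure}. If $\Phi$ is any balanced morphism out of $M(P)\ct M(Q)$, then
\[
  \Phi=\Phi d_1S=\Phi d_0S=(\Phi\sigma)T\,.
\]
So $\Phi$ factors through $T$, and it does so uniquely because $T\sigma=\id$. This is the usual argument for split coequalizers \cite[Section~VI.6]{MacLane}. Hence $T$ is a coequalizer of $d_0$ and $d_1$ in $\cBorn$, which means that $\tau_{P,Q}$ is an isomorphism.

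Under the unitors, $\tau_{G,P}$ and $\tau_{P,H}$ are the maps
\[
  A(G)\ct_{A(G)}M(P)\longrightarrow M(P)\,,\qquad M(P)\ct_{A(H)}A(H)\longrightarrow M(P)
\]
induced by the actions. So $M(P)$ is smooth. For $P=G$ this says that $A(G)$ is self-induced.\qed

\subsection{Proof of coherence}

The assignment $\phi\mapsto\phi_*$ is a functor on each morphism category, and $\tau$ is a natural isomorphism. As $M(G)=A(G)$, we take the identity as unit constraint. The two unit axioms require that $\tau_{G,P}$ and $\tau_{P,H}$ correspond to the unitors of $\AlgMrt(\cBorn)$, which we have just observed.

The associativity axiom compares two morphisms
\[
  \bigl(M(P)\ct_{A(H)}M(Q)\bigr)\ct_{A(K)}M(R)\longrightarrow M\bigl(P\circ_H(Q\circ_KR)\bigr)\,.
\]
By (F1), the canonical map from $M(P)\ct M(Q)\ct M(R)$ to their domain is an epimorphism. The two morphisms send the class of $m\otimes n\otimes o$ to $(m*n)*o$ and to $m*(n*o)$, so they agree by Lemma~\ref{lem:T}~(ii). Thus convolution is a 2-functor.\qed

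\subsection{Proof of monoidality}

We use the double categories $\mathbb{G}$ and $\mathbb{A}$ of Appendix~\ref{sec:double}, which add the isomorphisms of groupoids and of algebras to the two Morita 2-categories. By Lemma~\ref{lem:T}~(i), pushforward extends our 2-functor to a double functor $\mathbb{G}\to\mathbb{A}$.

The maps $\kappa$ of (F2) are natural, associative, unital, and symmetric, because the product of scalars is. Applied to identity bibundles, Lemma~\ref{lem:T}~(iii) says that
\[
  \kappa:A(G)\ct A(G')\longrightarrow A(G\times G')
\]
is an isomorphism of algebras, and that $\kappa:M(P)\ct M(P')\to M(P\times P')$ is equivariant along these isomorphisms. For arbitrary bibundles, it says that $\kappa$ commutes with $\tau$. It also commutes with the unit constraints, which are identities. Finally, the terminal groupoid and its identity bibundle are sent to $\bbK$, with $\tau$ given by multiplication.

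So the double functor is symmetric monoidal. By Theorem~\ref{thm:HS}, so is the 2-functor. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Examples and complements}
\label{sec:examples}

\subsection{Basic examples}

\begin{Example}[Groups and manifolds]
If $H$ is a Lie group, then $H_0$ is a point, nothing has to be extended, and we recover the formulas of the introduction. If $H$ is a manifold $X$ with only identity arrows and unit masses, then $c=w=1$, the map $T$ is the restriction to $P\times_XQ$, and $\sigma=E_r$. In this case the theorem gives
\[
  \Cc(P)\ct_{\Cc(X)}\Cc(Q)\cong\Cc(P\times_XQ)\,.
\]
\end{Example}

\begin{Example}[The submersion is needed]
The construction of $S$ uses that $l:Q\to H_0$ is a submersion, and this cannot be dropped. Let $X=P=\bbR$ with $r(p)=p^2$, and let $Q=\{0\}\subset X$. The functional $m\otimes1\mapsto m'(0)$ is balanced over $\Cc(X)$. It does not factor through the restriction to $P\times_XQ$, which is a point.
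\end{Example}

\subsection{Other settings}

\begin{Remark}
Split coequalizers are preserved by every functor. In particular, $\ker T$ is the image of $d_0-d_1$, with no closure taken. Bounded linear maps between spaces of test functions are continuous, so $T$ is also the coequalizer of $d_0$ and $d_1$ in locally convex spaces.
\end{Remark}

\begin{Remark}
The proof also applies if a Haar system is only required to consist of fully supported Radon measures for which $s_*$ preserves smoothness. We used smooth densities only to see that fiber integration is bounded. Under the weaker hypothesis, $s_*$ is bounded by the closed graph theorem. Integration along the base change of $s$ by $\phi:Y\to H_0$ is then bounded too, since it is the composite of $E_\phi$, $\id\ct s_*$, and the restriction to the graph of $\phi$. Locally over its base, every submersion along which we integrate is such a base change.
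\end{Remark}

\appendix

\section{Background on monoidal structures}

\subsection{Double categories}

We use the terminology of \cite{HS}. A double category $\mathbb{D}$ has a category $\mathbb{D}_0$ of objects and tight morphisms, and a category $\mathbb{D}_1$ of loose morphisms and squares. Loose morphisms compose up to coherent isomorphism. Keeping only the identity tight morphisms gives a 2-category $L(\mathbb{D})$.

A double functor $F$ between symmetric monoidal double categories is \textdef{symmetric monoidal} if $F_0$ and $F_1$ are strong symmetric monoidal functors, compatibly with source and target, and their monoidal constraints commute with the functoriality and unit constraints of $F$.

\begin{Theorem}[{\cite[Theorems~1.1, 1.2]{HS}}; restated in this form in \cite{COP}]
\label{thm:HS}
Let $\mathbb{D}$ and $\mathbb{E}$ be symmetric monoidal double categories in which every tight isomorphism has a companion. Then $L(\mathbb{D})$ and $L(\mathbb{E})$ are symmetric monoidal $2$-categories, and every symmetric monoidal double functor $\mathbb{D}\to\mathbb{E}$ induces a symmetric monoidal $2$-functor $L(\mathbb{D})\to L(\mathbb{E})$.
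\end{Theorem}

The theorem is purely formal. It replaces each tight constraint by its companion, and takes the canonical isomorphisms between companions of the same morphism as higher coherence data.

\subsection{The Morita double categories}
\label{sec:double}

The double category $\mathbb{G}$ has Lie groupoids with Haar systems as objects, their isomorphisms as tight morphisms, and bibundles as loose morphisms. Its squares are the diffeomorphisms that are equivariant along the given isomorphisms. The companion of $\alpha:G\to H$ is $H_1$, with $G$ acting through $\alpha$. The cartesian product makes $\mathbb{G}$ symmetric monoidal, and $L(\mathbb{G})$ is $\GrpdMrt$ with its usual product.

The double category $\mathbb{A}$ is defined in the same way from self-induced algebras, their isomorphisms, smooth bimodules, and bounded equivariant maps. The companion of $\alpha:A\to B$ is $B$, with $A$ acting through $\alpha$. The tensor product $\ct$ makes $\mathbb{A}$ symmetric monoidal, and $L(\mathbb{A})$ is $\AlgMrt(\cBorn)$ with its usual tensor product.

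In the absence of units, the interchange isomorphism
\[
  (M\ct M')\ct_{B\ct B'}(N\ct N')\cong(M\ct_BN)\ct(M'\ct_{B'}N')
\]
needs a word of justification. A morphism $\Phi$ that is balanced over $B$ and over $B'$ is balanced over $B\ct B'$. Conversely, if $\Phi$ is balanced over $B\ct B'$, then
\[
  \Phi(mb_1b,\,m'b',\,n,\,n')=\Phi(m,\,m',\,b_1bn,\,b'n')=\Phi(mb_1,\,m'b',\,bn,\,n')\,.
\]
The actions on the smooth modules $M$ and $M'$ are epimorphisms, and $\ct$ preserves epimorphisms. So $\Phi$ is balanced over $B$, and by symmetry over $B'$. The two sides therefore have the same universal property. Taking identity bimodules shows that $\ct$ preserves smooth bimodules and self-induced algebras.

\end{document}
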